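# QCD corrections to Barr–Zee type contributions to the electron EDM in the two-Higgs doublet models

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the complete $O(\alpha_s)$ correction to the electron electric dipole moment (EDM) in the two-Higgs doublet models (2HDMs) with softly broken $Z_2$ symmetry. It arises at three loops. We derive the required two-loop $h\gamma\gamma$ and $hZ\gamma$ vertices in closed form, for both pseudoscalar and scalar quark couplings. The EDM is then a one-dimensional integral, valid for arbitrary Higgs masses in all four types of 2HDMs. For the 125 GeV Higgs boson, the top loop with a CP-odd top coupling decreases by 7%, and that with a CP-odd electron coupling by 10%. These shifts are two to three times the difference between the usual top-mass schemes. In the type-II model they displace the cancellation between the top and $W$ loops by several times the current experimental bound, for a CP-violating quartic coupling of order one and TeV masses.

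## 1 Introduction

The standard model does not explain the baryon asymmetry of the Universe, and an extended Higgs sector is a natural place for the missing CP violation. Simple examples are the 2HDMs with softly broken $Z_2$ symmetry. They have one physical phase in the Higgs potential, and their Yukawa sectors come in four types: I, II, X and Y.

The strongest test of this phase is the electron EDM, $|d_e|<4.1\times10^{-30}\,e$ cm [1]. Individual two-loop diagrams can exceed this bound by orders of magnitude. Parameter regions with large CP violation therefore rely on cancellations, and locating them requires each diagram to be known accurately.

The leading contributions were identified by Barr and Zee [2]. Abe, Hisano, Kitahara and Tobioka [3] calculated all Barr–Zee type diagrams in a gauge invariant way. The remaining two-loop diagrams were added in Ref. [4], and general Yukawa couplings in Ref. [5]. These results are of lowest order in $\alpha_s$, so they depend on which quark masses are inserted [6]. For a CP-odd bottom or charm coupling, the leading and next-to-leading QCD logarithms were resummed in Ref. [7]. That method needs $m_f\ll m_h$, and it does not apply to the top loop with the 125 GeV Higgs boson.

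We improve on these results by calculating the whole $O(\alpha_s)$ term, with exact dependence on the masses. Two form factors are needed. The pseudoscalar one is equivalent to the longitudinal part of the $\langle VVA\rangle$ correlator, for which Melnikov [8] obtained expansions and a Padé approximant. We find its closed form. The scalar one is in principle a limit of the two-loop $h\to Z\gamma$ amplitude [9]. We derive it directly, and it is equally short.

The paper is arranged as follows. Sec. 2 fixes the couplings. In Sec. 3 we identify the diagrams and calculate the effective vertices. The EDM formula is given in Sec. 4 and evaluated in Sec. 5. We conclude in Sec. 6. The integrals are derived in the Appendices.

## 2 Models

We use the conventions of Ref. [3]. The doublets $H_{1,2}$ have real vacuum expectation values, with $\tan\beta=v_2/v_1$ and $v^{-2}=\sqrt2G_F$. CP violation is governed by the imaginary part of the coupling in $\frac12\lambda_5(H_1^\dagger H_2)^2$. The three neutral mass eigenstates $h=\omega^1_h\sigma_1+\omega^2_h\sigma_2+\omega^A_h\pi_A$ are orthogonal mixtures of two CP-even fields and one CP-odd field. They couple to fermions through

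$$
\mathcal L=-\frac{m_f}{v}\,h\,\bar f\,(c^S_{fh}+i\gamma_5c^P_{fh})\,f .
\tag{2.1}
$$

| Fermion | $c^S_{fh}$ | $c^P_{fh}$ |
|---|---|---|
| up-type quark | $\omega^2_h/\sin\beta$ | $\omega^A_h\cot\beta$ |
| down-type quark or lepton coupled to $H_1$ | $\omega^1_h/\cos\beta$ | $\omega^A_h\tan\beta$ |
| down-type quark or lepton coupled to $H_2$ | $\omega^2_h/\sin\beta$ | $-\omega^A_h\cot\beta$ |

Leptons couple to $H_1$ in types II and X, and down-type quarks do so in types II and Y. The sums of the left- and right-handed gauge couplings are $v_{\gamma f}=2eQ_f$ and $v_{Zf}=e(T^3_f-2s_W^2Q_f)/(s_Wc_W)$.

We keep the terms linear in $m_e$ and neglect the CKM phase. The expansion parameter is

$$
\kappa=\frac{C_F\alpha_s}{4\pi}=\frac{\alpha_s}{3\pi}.
\tag{2.2}
$$

## 3 Effective vertices

### 3.1 Diagrams and tensor structure

At three loops and $O(\alpha_s)$, color conservation puts both ends of the gluon on the same quark loop. Removing the gluon leaves a two-loop diagram with one quark loop. There are three cases.

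1. The quark loop is a tadpole. It is a source for $\sigma_{1,2}$ only, and it is removed by CP-even counterterms.
2. The quark loop is a self-energy. On the external photon line it only multiplies the one-loop EDM, which is $O(m_e^3)$. On an internal line, CP violation at order $m_e$ requires mixing of a neutral Higgs boson with a vector boson. This mixing is proportional to $q_\mu$, also with the gluon included. It cancels the electron propagator and gives no dipole term, as in Sec. 3.1 of Ref. [3].
3. The quark loop absorbs the external photon, and two bosons connect it to the electron. Charged bosons have real couplings, so one of the two must be a neutral Higgs boson. A second scalar would cost another power of $m_e$, so the other is $V=\gamma$ or $Z$. The axial coupling of $Z$ to the quark drops out by charge conjugation.

The complete correction is therefore the correction to the $hV\gamma$ vertices. The external photon can be treated as a constant field, and we write $\Phi_{\mu\nu}=-iF_{\mu\nu}$. If $V$ has momentum $q$ and polarization $a$, with $a\cdot q=0$, the only possible structures are $q\Phi a\equiv q_\mu\Phi_{\mu\nu}a_\nu$ and its dual $q\tilde\Phi a$.

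### 3.2 Quark loop in a constant field

We work in Euclidean space and absorb the charges into the gauge fields. Let $\Pi=-iD$, and let $m_0$ be the bare quark mass. Multiplying numerator and denominator of the quark propagator by $m_0-i\gamma\cdot\Pi$ shows that the effective action linear in $h$ is proportional to

$$
m_0^2\,{\rm Tr}\Big[h\,(c^S+i\gamma_5c^P)\,\frac1{(\gamma\cdot\Pi)^2+m_0^2}\Big].
\tag{3.1}
$$

This is the second-order formalism [10]. Let $A_\pm$ be the loop in Eq. (3.1) with the chiral spin trace $\langle\cdots\rangle=\frac14{\rm tr}[(1\pm\gamma_5)\cdots]$ and the measure $\int_p=\int d^4p/\pi^2$. We define the form factors by

$$
m_0^2A_\pm=-\big(q\Phi a\,F_S\pm q\tilde\Phi a\,F_P\big),\qquad F_i=F_i^{(0)}+\kappa F_i^{(1)} .
\tag{3.2}
$$

They depend on $z=q^2/m^2$, where $m$ is the pole mass. We set $m=1$ once mass derivatives have been taken.

Put $\sigma(u,w)=\frac12[\gamma\cdot u,\gamma\cdot w]$ and $\sigma_\Phi=\frac12\gamma_\mu\gamma_\nu\Phi_{\mu\nu}$. The Feynman rules are:

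- A quark line is $G+G^2\sigma_\Phi$, with $G=1/(p^2+m^2)$.
- Absorption of a vector with momentum $k$ and polarization $\epsilon$ gives $\epsilon\cdot(p+p')+\sigma(k,\epsilon)$.
- The seagull vertex is $-2\epsilon\cdot\epsilon'$.
- The gluon line is $\kappa\,\delta_{\mu\nu}/k^2$.

The basic trace is $\langle\sigma_\Phi\,\sigma(u,w)\rangle=-u(\Phi\pm\tilde\Phi)w$, and likewise with $\sigma(q,a)$ in place of $\sigma_\Phi$. The field also couples orbitally, through $[\Pi_\mu,\Pi_\nu]=-\Phi_{\mu\nu}$. To first order in $\Phi$, this replaces products along the loop by the Moyal product

$$
g\star g'=gg'-\tfrac12\Phi_{\mu\nu}\,\partial_\mu g\,\partial_\nu g' .
\tag{3.3}
$$

At fixed gluon momentum $k$, every term linear in $\Phi$ is a convergent integral. We therefore stay in four dimensions and impose only $|k|<\Lambda$, with $L=\ln(\Lambda^2/m^2)$. This regulator respects chiral symmetry and the Ward identities of the quark loop, so no prescription for $\gamma_5$ is needed.

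We label the quark lines by $G_i=1/D_i$, with

$$
D_1=p^2+m^2,\quad D_2=(p+q)^2+m^2,\quad D_3=l^2+m^2,\quad D_4=(l+q)^2+m^2 ,
$$

and set $k=l-p$, $t=p^2$ and $\mathcal P=G_1G_2G_3G_4/k^2$. The subscript $\perp$ means transverse to $q$. Integration by parts in Eq. (3.3) gives

$$
\int_p g_2\star2a\cdot p\star g_1=-2\,q\Phi a\;\partial_z\!\int_pg_1g_2 ,
\tag{3.4}
$$

$$
\int_pg_2\star g_4\star g_3\star g_1=\int_p\Big(1-\tfrac12\Phi_{\mu\nu}\frac{\partial}{\partial q_\mu}\frac{\partial}{\partial k_\nu}\Big)g_1g_2g_3g_4 ,
\tag{3.5}
$$

where $g_i$ is a function of the momentum of line $i$, and a scalar function in Eq. (3.4).

With $z=4\sinh^2(\theta/2)$, we use the elementary functions

$$
R=\frac{\theta}{\sinh\theta},\qquad T=\frac{\theta^2}z,\qquad \ell_0=\frac{z+4}2R-1,\qquad N=\frac{\ell_0-T}z .
\tag{3.6}
$$

The bubble is $B_0=\int_lG_3G_4=L-\ell_0$. At one loop, the spin coupling gives $-\partial_{m^2}B_0=R$ in both form factors, and Eq. (3.4) adds $2B_0'$ to $F_S$. Hence

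$$
F_P^{(0)}=R,\qquad F_S^{(0)}=R-\frac{2(1-R)}z .
\tag{3.7}
$$

At two loops we also need the kite integral $K=\int_p\int_l\mathcal P$ and $Y=(zK)'$. With $\phi_n={\rm Li}_n(e^{-\theta})+2\,{\rm Li}_n(-e^{-\theta})$, they are [11]

$$
zK=6\zeta_3+12\phi_3+8\theta\phi_2+2\theta^2\phi_1,\qquad
Y=-\frac{2\phi_2+2\theta\phi_1+\theta^2\phi_0}{\sinh\theta}.
\tag{3.8}
$$

Two combinations occur often:

$$
H=\frac Y2+\Big(\frac12+\frac{3z}8\Big)R^2,\qquad J=\frac{z+4}4\,Y .
\tag{3.9}
$$

The one-loop subgraphs are $\int_lG_3/k^2=b_0(t)$ and $\int_lG_3k_\mu/k^2=p_\mu b_1(t)$, with $c_i=-\partial_{m^2}b_i$. All integrals, including Eq. (3.8), are derived in Appendix A.

The two-loop graphs are one crossed graph, two self-energy graphs and two seagull graphs. The members of each pair are equal. We write

$$
F^{(1)}_i=X+U_i ,
$$

where $X$ contains $\sigma_\Phi$ and $U_i$ comes from the star products.

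### 3.3 Two-loop vertices: spin coupling

All terms here are multiples of $\langle\sigma_\Phi\sigma(q,a)\rangle$, so they are common to $F_S$ and $F_P$. Let $u=p+l$ and $w=u+2q$, and define $\sigma_\mu$ by $\epsilon_\mu\sigma_\mu=\sigma(k,\epsilon)$. In four dimensions, $\sigma_\mu\sigma_\mu=-3k^2$ and $\sigma_\mu\sigma'\sigma_\mu=k^2\sigma'$ for any spin matrix $\sigma'$.

**Crossed graph.** The vertices are $(w_\mu-\sigma_\mu)\,[2a\cdot l+\sigma(q,a)]\,(u_\mu+\sigma_\mu)$. Under rotations about $q$, the matrices $\sigma(k,u+w)$ and $\sigma(k,q)$ average to zero, while $4a\cdot l\,\sigma(k,q)\to-\frac43\,l_\perp\!\cdot k_\perp\,\sigma(q,a)$. The numerator is then

$$
u\cdot w-k^2-\tfrac43l_\perp\!\cdot k_\perp\qquad\text{or}\qquad u\cdot w+3k^2-\tfrac43l_\perp\!\cdot k_\perp ,
$$

for $\sigma_\Phi$ on lines 1, 2 or on lines 3, 4, respectively. After symmetrizing in $p\leftrightarrow l$, the sum is $-\partial_{m^2}$ of

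$$
\iint\mathcal P\big(u\cdot w+k^2-\tfrac23k_\perp^2\big)=4\int_pG_1G_2b_0-(2q^2+4m^2)K-\tfrac23B_0^2+\tfrac43W ,
\tag{3.10}
$$

where $W=\int_pG_1G_2\,b_1\,p\cdot q/q^2$. Here we used $u\cdot w+k^2=\sum_iD_i-2q^2-4m^2$ and

$$
\iint\mathcal P\,(k\cdot q)^2\,g(k^2)=2\iint G_1G_2G_3\,\frac{k\cdot q}{k^2}\,g(k^2).
\tag{3.11}
$$

Eq. (3.11) follows from $2k\cdot q=D_4-D_3-D_2+D_1$ and the symmetries of $\mathcal P$. The mass derivative is always taken under the integral sign. The outer integrals then converge, and the subloops may be replaced by their large-$\Lambda$ forms.

**Seagull graphs.** Each has the numerator $-2\sigma(k,a)\to-2(k\cdot q/q^2)\,\sigma(q,a)$. Together they add $-4W$ to Eq. (3.10).

**Self-energy graphs.** The insertion is

$$
\Sigma(t)=\int_l\frac{(u^2+3k^2)G_3-4}{k^2}=(2D_1-4m^2)b_0-2m^2L-t .
\tag{3.12}
$$

It gives $m_0^2=m^2+\kappa\Sigma(-m^2)$, with

$$
\Sigma(-m^2)=-m^2(6L+3),\qquad \Sigma(t)-\Sigma(-m^2)=D_1(2b_0+4m^2c_0-1).
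\tag{3.13}
$$

These graphs and the mass counterterm give $-\partial_{m^2}$ of $2\int_pG_1^2G_2[\Sigma(t)-\Sigma(-m^2)]$, with two additions.

- When $\sigma_\Phi$ is on line 3, the numerator is $u^2-k^2$ rather than $u^2+3k^2$. This adds $-8\iint G_1^2G_2G_3^2=-4(L-1)R$.
- The prefactor $m_0^2$ in Eq. (3.2) supplies $R\,\Sigma(-m^2)/m^2$, whereas the derivative supplies $R\,\partial_{m^2}\Sigma(-m^2)$. The difference is $-6R$.

The total is

$$
\begin{aligned}
X&=-\partial_{m^2}\Big\{\int_pG_1G_2\,(8b_0+8m^2c_0-2)-\tfrac83W-(2q^2+4m^2)K-\tfrac23B_0^2\Big\}-(4L+2)R\\
&=(2L+3)R-8H-(2z+4)Y+4K+4T-4N .
\end{aligned}
\tag{3.14}
$$

The second line uses $b_0+m^2c_0=1+\ln(\Lambda^2/D_1)$, $-\partial_{m^2}K=Y$, and Eqs. (A.9) and (A.12).

### 3.4 Two-loop vertices: orbital coupling

We need the tensor integral

$$
\iint\mathcal P\,\frac{k_\mu k_\nu}{k^2}=\delta_{\mu\nu}\,\rho+q_\mu q_\nu\frac{K-4\rho}z,\qquad
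\rho=\frac{K-2E}3,\qquad E=\int_pG_1G_2\,b_0'\,\frac{p\cdot q}z .
\tag{3.15}
$$

The value of $\rho$ follows from Eq. (3.11) and $\int_lG_3k_\mu/k^4=p_\mu b_0'$.

**Terms with $\sigma(q,a)$.** A nonzero trace requires exactly one gluon spin matrix. In the crossed graph the structure is $\sigma(q,a)\sigma(k,w)-\sigma(k,u)\sigma(q,a)$. The star-product derivatives acting on $u$ and $w$ give

$$
-2\iint\langle\sigma(q,a)\sigma_\mu\rangle\,\Phi_{\mu\nu}\,\frac{G_1G_2}{k^2}\,\frac{\partial(G_3G_4)}{\partial l_\nu}.
$$

After integration by parts, this is $-4(K-2\rho)$ in $U_P$ and $-8\rho$ in $U_S$. The derivatives acting only on propagators are multiplied by $2\langle\sigma(q,a)\sigma(k,q)\rangle=2z\,a\cdot k$. By Eq. (3.5), they add $-2z(K-2\rho)'-2K+8\rho$ to $U_S$.

In the self-energy, $(u_\mu-\sigma_\mu)\star G_3\star(u_\mu+\sigma_\mu)$ contains $-2\sigma_\mu\Phi_{\mu\nu}\partial_\nu G_3$. The $l$ integral turns $k_\alpha\partial_\nu G_3/k^2$ into $\partial_\nu(p_\alpha b_1)$. The two graphs give $8(\Omega_1-\Omega_2)$ in $U_P$ and $8(\Omega_1+\Omega_2)$ in $U_S$, where

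$$
\Omega_1=\int_pG_1^2G_2\big(b_1+\tfrac12tb_1'\big),\qquad
\Omega_2=\int_pG_1^2G_2\,b_1'\big(\tfrac12t-\tfrac23p_\perp^2\big).
\tag{3.16}
$$

No other term contains $\tilde\Phi$. Using Eqs. (A.11), (A.13) and (A.14), we obtain

$$
U_P=-2LR-\tfrac43K+\tfrac43(2+z)J+\tfrac23(4-z)T+4N-\tfrac43\ell_0+R-\tfrac83 .
\tag{3.17}
$$

**Terms without $\sigma(q,a)$.** These enter only $U_S$. With $\mathcal X=G_4\star2a\cdot l\star G_3$, the crossed graph contains

$$
w_\mu\star\mathcal X\star u_\mu+3k^2\mathcal X=(D_2+D_4)\star\mathcal X+\mathcal X\star(D_1+D_3)+(2k^2-2z-4)\mathcal X+4\,q\Phi\partial\mathcal X .
\tag{3.18}
$$

Put $\mathcal V=\int_pG_1G_2b_0$. The contributions are as follows.

1. The $D_1$ and $D_2$ terms give $4\mathcal V'$, by Eq. (3.4).
2. The $D_4$ term and one seagull graph combine into the vertex
$$\int_l\frac{2a\cdot l\star G_3-2G_3\star a\cdot u}{k^2}=-2a\cdot p\star b_0-4\,a\Phi\partial b_0 .$$
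With the mirror graphs, this gives $-4\mathcal V'-16E$.
3. The $2k^2$ term factorizes and gives $2B_0'(2B_0+1)$. The constant comes from the surface term $\int_{|k|<\Lambda}2a\cdot l\,G_3G_4=a\cdot p$.
4. For the term $-(2z+4)\mathcal X$, we use $2a\cdot l\star G_3=2a\cdot l\,G_3-a\Phi\partial G_3$, Eq. (3.5), and $\iint\mathcal P\,G_3\,l\cdot q=zK'/2$. It gives $-(2z+4)[K'+2\rho'+(4\rho-K)/z]$.
5. The last term gives $-8\rho$, after integration by parts.
6. The self-energy graphs and the counterterm give $4\partial_z\int_pG_1G_2(2b_0+4c_0-1)-(12L+6)B_0'$, by Eqs. (3.4) and (3.13).

Adding all contributions, and using Eq. (A.9) in item 6, we find

$$
U_S=-16E-4\ell_0B_0'+\frac{8(\ell_0+T-2H)+4K}z-4(1+z)K'-8\rho'-16\Big(1+\frac1z\Big)\rho+8(\Omega_1+\Omega_2).
\tag{3.19}
$$

With the integrals of Appendix A, this becomes

$$
\begin{aligned}
zU_S={}&-2zLR+\tfrac43(4-z)K+\tfrac43(4-z^2)J-\tfrac{56}3H-\big(\tfrac{20}3+4z\big)Y\\
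&+\tfrac23z^2T+\big(\tfrac43-z\big)R+\tfrac43(10+z)\ell_0+\tfrac83z .
\end{aligned}
\tag{3.20}
$$

### 3.5 Results and checks

The cutoff cancels in $X+U_i$. Substituting Eqs. (3.6) and (3.9), we arrive at

$$
\boxed{\;F_P^{(1)}=\frac83K+\frac{z^2-16}3\,Y+\frac{16-12z-z^2}6\,R^2+\frac{4-2z}3\,R-\frac43\;}
\tag{3.21}
$$

$$
\boxed{\;F_S^{(1)}=\frac{z+2}{3z}\Big[8K-(z+4)^2Y+\frac{z^2-10z-16}2R^2\Big]+\frac{(2z^2+28z+60)R+4z-28}{3z}\;}
\tag{3.22}
$$

Their limits are

$$
\begin{aligned}
F_P^{(1)}&=-\tfrac73z+\tfrac{617}{810}z^2-\tfrac{8041}{37800}z^3+\cdots, &
zF_P^{(1)}&\to-10\ln^2z-2\ln z-\tfrac{19}3+16\zeta_3,\\
F_S^{(1)}&=-2-\tfrac{397}{405}z+\tfrac{3793}{11340}z^2+\cdots, &
zF_S^{(1)}&\to-10\ln^2z+10\ln z-\tfrac{49}3+16\zeta_3 .
\end{aligned}
\tag{3.23}
$$

Four checks are available, none of which was used in the derivation.

**Low-energy theorems.** The value $F_P^{(1)}(0)=0$ is required by the Adler–Bardeen theorem. The ratio $F_S(0)/F_S^{(0)}(0)=1-\alpha_s/\pi$ is the known correction to $h\to\gamma\gamma$ for a heavy quark [12].

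**The $\langle VVA\rangle$ correlator.** The anomalous Ward identity makes the function $\Delta_L^{(1)}$ of Ref. [8] equal to $-F_P^{(1)}/2$. Eq. (3.21) reproduces exactly all the coefficients of $\Delta_L^{(1)}$ in Eqs. (7) and (8) of that paper. These are the three small-$z$ terms, the $1/z$ term, and the term $(\frac{116}3\ln^2z-\frac{572}9\ln z-\frac{842}{27})/z^2$ of $F_P^{(1)}$.

**Short distances.** At large $z$, $F_P-F_S\to(2/z)[1+\kappa(5-6\ln z)]$. The double logarithm cancels, and the single logarithm is that of the running mass squared.

**Threshold.** For $z\to-4$, the ratios $F_i/F_i^{(0)}$ become $1+2\xi$ for $P$ and $1+5\xi/3$ for $S$, where $\xi=C_F\alpha_s/\sqrt{z+4}$. Both agree with the Coulomb problem. The first is the energy derivative of the S-wave Green function at the origin. The second is the electric dipole overlap of the S- and P-wave Green functions, which is proportional to

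$$
\int_0^\infty\!\!\int_0^\infty\frac{ds\,ds'\;s(1+s)}{(1+s+s')^5}\Big[\frac{(1+s)(1+s')}{ss'}\Big]^\xi=\frac18\Big(1+\frac53\xi+\cdots\Big).
$$

## 4 EDM from Barr–Zee diagrams

The outer loop is linear in the form factors. It is given for an arbitrary gauge invariant vertex in Sec. 4 of Ref. [3]. Inserting our vertices, the contribution of a quark $f$ through $O(\alpha_s)$ is

$$
\Big(\frac{d_e}e\Big)_f=-\frac{\sqrt2G_Fm_e}{(4\pi)^4}\sum_h\sum_{V=\gamma,Z}N_cQ_f\,v_{Ve}v_{Vf}\Big[c^P_{eh}c^S_{fh}\,\mathcal I_S(x_h,x_V)+c^S_{eh}c^P_{fh}\,\mathcal I_P(x_h,x_V)\Big],
\tag{4.1}
$$

$$
\mathcal I_i(x_h,x_V)=\int_0^\infty dz\,\frac{z\,\big[F_i^{(0)}(z)+\kappa F_i^{(1)}(z)\big]}{(z+x_h)(z+x_V)},\qquad x_h=\frac{m_h^2}{m_f^2},\quad x_V=\frac{m_V^2}{m_f^2}.
\tag{4.2}
$$

Here $m_f$ is the pole mass, and the integral converges by Eq. (3.23). By Sec. 3.1, all other terms of the two-loop result [4] are unchanged at this order. Eqs. (3.21), (3.22) and (4.1) thus give the complete $O(\alpha_s)$ correction, which is our main result.

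We write $\mathcal I_i(x)=\mathcal I_i(x,0)$ for photon exchange. The $Z$ exchange function is $[x_h\mathcal I_i(x_h)-x_Z\mathcal I_i(x_Z)]/(x_h-x_Z)$. At lowest order, $\mathcal I_S^{(0)}(x)=2f(1/x)$ and $\mathcal I_P^{(0)}(x)=2g(1/x)$, where $f$ and $g$ are the functions of Ref. [2].

For $m_h<2m_f$ there is a convergent expansion,

$$
\mathcal I_i^{(1)}(x)=\sum_{n\ge0}(-x)^n\big(\bar F_{i,n}-F_{i,n}\ln x\big).
\tag{4.3}
$$

Appendix B gives recursion relations for all the coefficients. The first five are:

| $n$ | $F_{P,n}$ | $\bar F_{P,n}$ | $F_{S,n}$ | $\bar F_{S,n}$ |
|---|---|---|---|---|
| 0 | $0$ | $\frac43-18\zeta_3$ | $-2$ | $\frac{17}2\zeta_3-\frac{82}3$ |
| 1 | $-\frac73$ | $2\zeta_3-\frac{41}9$ | $-\frac{397}{405}$ | $\frac{353}{72}\zeta_3-\frac{54001}{8100}$ |
| 2 | $0.76173$ | $0.93768$ | $0.33448$ | $0.40933$ |
| 3 | $-0.21272$ | $-0.27803$ | $-0.09337$ | $-0.12244$ |
| 4 | $0.05659$ | $0.07569$ | $0.02471$ | $0.03318$ |

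In particular, a CP-odd coupling to a heavy quark gives

$$
\mathcal I_P\to\ln\frac{m_f^2}{m_h^2}+2-\frac{\alpha_s}\pi\Big(6\zeta_3-\frac49\Big).
\tag{4.4}
$$

The anomaly protects the logarithm, but the constant receives a large correction.

For $m_h\gg m_f$, with $l_x=\ln x$, we find

$$
\begin{aligned}
x\,\mathcal I_P^{(1)}&\to-\tfrac{10}3(l_x^3+\pi^2l_x)-\big(l_x^2+\tfrac{\pi^2}3\big)+\big(16\zeta_3-\tfrac{19}3\big)l_x+\tfrac83\bar K_{-1}+\tfrac{128}3\zeta_3-\tfrac92,\\
x\,\mathcal I_S^{(1)}&\to-\tfrac{10}3(l_x^3+\pi^2l_x)+5\big(l_x^2+\tfrac{\pi^2}3\big)+\big(16\zeta_3-\tfrac{49}3\big)l_x+\tfrac83\bar K_{-1}+\tfrac{38}3\zeta_3-\tfrac{37}6,
\end{aligned}
\tag{4.5}
$$

where $\bar K_{-1}=-\int_0^\infty dz\,Y\ln z\simeq-16.5$. The $l_x^3$ terms agree with the one-loop anomalous dimensions of Ref. [7]. The single logarithms and the constants lie beyond the accuracy of that resummation.

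## 5 Numerical results

We take $m_t=172.5$ GeV, $m_h=125$ GeV, $m_Z=91.19$ GeV and $\alpha_s=0.108$. Then $x_h=0.5251$, $x_Z=0.2795$ and $\kappa=0.01146$. The numbers below come from summing the series (4.3) and its lowest-order analogue. The terms with $n>4$ change $\mathcal I^{(1)}$ by a few times $10^{-3}$ at most.

| Function | $\mathcal I^{(0)}$ | $\mathcal I^{(1)}$ | $\mathcal I^{(0)}+\kappa\mathcal I^{(1)}$ | Change |
|---|---|---|---|---|
| $P$, photon | 2.869 | −17.92 | 2.664 | −7.2% |
| $S$, photon | 2.012 | −17.46 | 1.812 | −9.9% |
| $P$, $Z$ | 2.243 | −17.02 | 2.048 | −8.7% |
| $S$, $Z$ | 1.590 | −15.68 | 1.410 | −11.3% |

First we examine the scheme dependence. With the $\overline{\rm MS}$ mass $\bar m_t(\bar m_t)=163$ GeV, the two-loop photon functions are $\mathcal I_P=2.774$ and $\mathcal I_S=1.947$. In this scheme $\mathcal I^{(1)}$ is replaced by $\mathcal I^{(1)}-8x\,\partial_x\mathcal I^{(0)}$, and the corrected values are $2.647$ and $1.803$. The difference between the schemes falls from about 3% to about 0.6%. The corrected values lie well outside the interval spanned by the two-loop values, so comparing the two schemes underestimates the QCD effect.

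Next we consider the decoupling limit, in which the extra Higgs bosons have mass $M\gg v$. The heavy neutral states are nearly degenerate, and their top loops sum to $O(M^{-4})$, up to logarithms. The light state has $c^P_t=-{\rm Im}\lambda_5\cos^2\beta\,v^2/M^2$ and $c^P_e=\eta\,c^P_t$. Here $\eta=\tan^2\beta$ in types II and X, and $\eta=-1$ in types I and Y. For $\alpha=1/129$ and $s_W^2=0.231$, Eq. (4.1) gives

$$
(d_e)_{\rm top}=3.47\times10^{-27}\,e\,{\rm cm}\times c^P_t\,(1.83\,\eta+2.70).
\tag{5.1}
$$

At two loops the last factor is $2.04\,\eta+2.90$. The two QCD corrections nearly cancel each other in types I and Y. They add in types II and X.

Finally we turn to the cancellation in the type-II model. For $M=1$ TeV and $m_t=163$ GeV, the complete two-loop result [4] is, up to the overall sign,

$$
d_e\simeq0.47\times10^{-27}\,e\,{\rm cm}\times{\rm Im}\lambda_5\,(\sin^2\beta-1.26\cos^2\beta).
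\tag{5.2}
$$

Its top loop with photon exchange is $-0.21\times10^{-27}\,e\,{\rm cm}\times{\rm Im}\lambda_5\,(\mathcal I_S\sin^2\beta+\mathcal I_P\cos^2\beta)$. Replacing $(1.947,\,2.774)$ by $(1.812,\,2.664)$, we obtain

$$
d_e\simeq10^{-27}\,e\,{\rm cm}\times{\rm Im}\lambda_5\,(0.50\sin^2\beta-0.57\cos^2\beta).
\tag{5.3}
$$

The zero moves from $\tan\beta\simeq1.12$ to $1.07$. The two-loop formula with the pole mass would put it at $1.16$. At the zero of Eq. (5.2), the corrected EDM is $2.6\times10^{-29}\,{\rm Im}\lambda_5\;e$ cm. For ${\rm Im}\lambda_5=1$, this is six times the experimental bound.

## 6 Conclusions and discussion

We have obtained the complete $O(\alpha_s)$ correction to the electron EDM in the 2HDMs with softly broken $Z_2$ symmetry, for arbitrary Higgs masses. It is determined by the two form factors in Eqs. (3.21) and (3.22). For the 125 GeV Higgs boson it lowers the top-loop functions by 7–11%, which matters wherever the EDM bound is met through a cancellation. The form factors apply to any neutral scalar with flavor-diagonal quark couplings. Eq. (3.21) also gives the exact function behind the Padé approximant for $w_L$ in Ref. [8].

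We have not calculated the three-loop electroweak and top-Yukawa corrections, or the $O(\alpha_s^2)$ terms. These also move the zero of the EDM. For bottom and charm loops the logarithms in Eq. (4.5) are large, and the fixed-order result should be combined with resummation [7]. The neutron EDM requires non-abelian diagrams that are not covered here.

## Appendix A: Loop integrals

We set $m=1$ and $\ell=\ln(1+t)$.

### A.1 One-loop functions

With the cutoff on $k$, we have $\int_l(G_3-1/k^2)=-L-t/2$, $\int_lG_3^2=L-1$, and

$$
c_0=\frac\ell t,\qquad b_0=L+1-(1+t)c_0 .
$$

The identity $2k\cdot p=D_3-1-t-k^2$ then gives

$$
b_1=-\frac L2-\frac14+\hat b_1,\qquad \hat b_1=\frac{(1+t)^2\ell-t}{2t^2},\qquad c_1=\frac1t-\frac{(1+t)\ell}{t^2}.
\tag{A.1}
$$

### A.2 Reduction to one variable

The angular average of $G_2$ is $y/t$, where $y\in(0,1)$ solves

$$
zy^2=(1+t+z)y-t .
\tag{A.2}
$$

With $\Delta=1+zy(1-y)$ and $r=1+z(1-y)$, this means $1+t=\Delta/(1-y)$ and $t=yr/(1-y)$. We use $2p\cdot q=D_2-1-t-z$ for numerators, and differentiate with respect to the mass on line 2 for $G_2^2$. For any function $g(t)$, this yields

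$$
\begin{aligned}
\int_pg\,G_2\Big\{1,\ \frac{p\cdot q}z,\ p_\perp^2\Big\}&=\int_0^\infty dt\,g\,\Big\{y,\ -\frac{y^2}2,\ \frac{3ty-zy^3}4\Big\},\\
\int_pg\,G_2^2\Big\{1,\ \frac{p\cdot q}z\Big\}&=\int_0^1dy\,\frac{g}{1-y}\,\{y,\ -y^2\},\\
\partial_z\int_0^\infty dt\,y^ng&=-n\int_0^1dy\,y^ng .
\end{aligned}
\tag{A.3}
$$

The basic $y$ integrals are

$$
\int\frac{dy}\Delta=R,\quad\int dy\,\ell=\ell_0,\quad\int dy\,y\ell=\frac{\ell_0}2+\frac14,\quad\int dy\,\frac\ell r=T,\quad\int dy\,\frac\ell{r^2}=\ell_0-z\int dy\,\frac yr .
\tag{A.4}
$$

The first three are elementary. The last follows by parts from $\partial_y[(1-y)/r]=-1/r^2$. The fourth equals $\iint G_2^2G_3^2/k^2$, which is the convolution of $1/k^2$ with the bubble $\int_pG_1^2G_2^2=-R'$. Applying the Laplacian in $q$ gives $(zT)''=R'$, and $T(0)=1$ then fixes $zT=\theta^2$.

Partial fractions in $r$ give

$$
\begin{gathered}
\int dy\,yc_0=N,\qquad z\int dy\,y^2c_0=\frac{\ell_0}2+\frac14-T+N,\\
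z\int dy\,y^2b_0'=2N-\frac12,\qquad\int dy\,\frac{y^2\hat b_1}\Delta=\frac T2-N+\frac12\int dy\,\frac{y^2}\Delta .
\end{gathered}
\tag{A.5}
$$

We also use $z\ell_0'=1-R$, $zT'=R-T$ and $zN'=R/2-2N$.

### A.3 The kite integral

Define $H=\int dy\,\ell/\Delta$. Introduce a Feynman parameter $x$ for $G_3G_4$, and use the Wick–Cutkosky identity [13]

$$
\int_l\frac1{k^2(l^2+\Delta)^3}=\frac1{2\Delta(p^2+\Delta)} .
$$

The remaining integral is a one-loop integral, and we find

$$
Y=-\partial_{m^2}K=4\int_0^1dx\int_0^xdy\,\frac{y}{x\,\Delta(x)\Delta(y)}=2H-\Big(1+\frac{3z}4\Big)R^2 .
\tag{A.6}
$$

The last step uses $2y/\Delta=1/\Delta-\partial_y\ln\Delta/z$, $1/(x\Delta)=1/x-z(1-x)/\Delta$ and $\int dx\ln\Delta/x=\theta^2/2$. This proves the first relation in Eq. (3.9).

The substitution $2y-1=\tanh(s/2)/\tanh(\theta/2)$ gives

$$
H\sinh\theta=\theta\ln\Big(2\cosh^2\frac\theta2\sinh\frac\theta2\Big)-\int_0^\theta ds\,\ln\Big(\cosh\frac s2\sinh s\Big).
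\tag{A.7}
$$

With $\mathcal D=z(z+4)\partial_z+z+2$, it follows that

$$
\mathcal DR=2,\qquad\mathcal DH=\Big(2+\frac{3z}2\Big)R,\qquad\mathcal DY=\Big(2-\frac z2\Big)R^2 .
\tag{A.8}
$$

Eq. (3.8) is the solution that is regular at $z=0$.

### A.4 The remaining integrals

Eq. (A.3) gives

$$
-\partial_{m^2}\!\int_pG_1G_2\ln\frac{\Lambda^2}{D_1}=LR-H,\qquad
\partial_z\!\int_pG_1G_2\,\ell=\frac{H-\ell_0}z,\qquad
\partial_z\!\int_pG_1G_2\,c_0=\frac{T-H}z .
\tag{A.9}
$$

Let $J_n=\int dt\,y^nc_0/(1+t)$. By Eqs. (A.8) and (A.9), $J_1$ and $(z+4)Y/4$ have the same derivative, and both equal one at $z=0$. Hence $J_1=J$.

Eq. (A.2) gives $z(J_{n+1}-J_n)=\int dt\,\ell\,y^{n-1}[y/t-1/(1+t)]$, which vanishes at $z=0$. Its derivative is $-N$ for $n=1$, and $-2\int dy\,y^2c_0+(\ell_0-H)/z$ for $n=2$. Integrating, we get

$$
J_2=J+N-\frac T2,\qquad z(J_3-J_2)=J+N-T-\frac{\ell_0}2+\frac14 .
\tag{A.10}
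$$

Each of the four integrals in Sec. 3 now needs one identity and at most one integration by parts.

From $b_0'/(1+t)=-c_0'-c_0/(1+t)$,

$$
E=\frac{J_2}2-N=\frac J2-\frac T4-\frac N2 .
\tag{A.11}
$$

From $\hat b_1/(1+t)^2+c_1/(1+t)=\frac12[c_0-1/(1+t)]'$,

$$
-\partial_{m^2}W=-\frac12\int dt\,y^2\Big[\frac{b_1}{(1+t)^2}+\frac{c_1}{1+t}\Big]-\int dy\,\frac{y^2b_1}\Delta=\frac{2L-1}8R+\frac32N-\frac T2 .
\tag{A.12}
$$

From $b_1+tb_1'/2=-L/2+(1+t)c_0/2$,

$$
\Omega_1=\frac J2-\frac{LR}4 .
\tag{A.13}
$$

From $b_1'/(1+t)^2=\big[\frac12b_0'-c_0-\frac1{2(1+t)}\big]'-c_0/(1+t)$,

$$
6\,\Omega_2=z\int dt\,\frac{y^3b_1'}{(1+t)^2}=-(1+z)J+\Big(\frac z2-1\Big)T+\ell_0+2-\frac34R-N .
\tag{A.14}
$$

## Appendix B: Expansions of the EDM functions

Let $\varphi_n$ be the Taylor coefficients of a function $\varphi(z)$. Let $\bar\varphi_n$ be the finite part of $\int_0^\infty dz\,z^{-n-1}\varphi$, with powers and logarithms of the two cutoffs dropped. The Mellin representation of $1/(z+x)$ gives Eq. (4.3). The series converges for $x<4$, because the form factors are analytic for $|z|<4$.

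If $zF\to a_0+a_1\ln z+a_2\ln^2z$ at large $z$, the same representation gives

$$
x\,\mathcal I\to\bar F_{-1}+a_0l_x+a_1\Big(\frac{l_x^2}2+\frac{\pi^2}6\Big)+a_2\,\frac{l_x^3+\pi^2l_x}3 .
\tag{B.1}
$$

Multiplication by $z$ shifts $n$ by one, and pure powers have zero moments. It is therefore enough to know the moments of $R$, $R^2$, $Y$ and $K$.

An equation $\mathcal D\varphi=\psi$ from Eq. (A.8) implies, for $n\ge0$,

$$
(4n+2)\varphi_n+n\varphi_{n-1}=\psi_n,\qquad(4n+2)\bar\varphi_n+n\bar\varphi_{n-1}=\bar\psi_n+4\varphi_n+\varphi_{n-1}.
\tag{B.2}
$$

For $n<0$, the right side of the second relation is $\bar\psi_n$ minus the constant term of $z^{-n}(z+4)\varphi$ at large $z$. This constant is 4 for both $R$ and $Y$ at $n=-1$, and 5 for $Y$ at $n=-2$.

The relations $(zK)'=Y$, $(zT)'=R$ and $T=(1+z/4)R^2$ give

$$
\bar K_n=\frac{\bar Y_n+K_n}{n+1},\qquad\bar T_n=\frac{\bar R_n+T_n}{n+1}\quad(n\ge0),\qquad\overline{R^2}_n+\frac14\overline{R^2}_{n-1}=\bar T_n .
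\tag{B.3}
$$

The starting values are direct integrals over $\theta$:

$$
\bar R_{-1}=0,\qquad\overline{R^2}_{-1}=7\zeta_3,\qquad\bar Y_{-1}=6\zeta_3,\qquad\bar T_{-1}=4\zeta_3,\qquad\bar T_{-2}=-4 .
$$

The recursion then gives:

| $n$ | $\bar R_n$ | $\overline{R^2}_n$ | $\bar Y_n$ |
|---|---|---|---|
| −3 | | $48\zeta_3-16$ | $120\zeta_3-\frac{27}2$ |
| −2 | $4$ | $-12\zeta_3$ | $4-32\zeta_3$ |
| 0 | $2$ | $3-\frac74\zeta_3$ | $5-\frac72\zeta_3$ |
| 1 | $-\frac5{18}$ | $\frac7{16}\zeta_3-\frac{67}{72}$ | $\frac78\zeta_3-\frac{317}{216}$ |
| 2 | $\frac{47}{900}$ | $\frac{203}{800}-\frac7{64}\zeta_3$ | $\frac{21481}{54000}-\frac7{32}\zeta_3$ |

Inserting these and the higher moments into Eqs. (3.21) and (3.22) gives the table in Sec. 4 and Eq. (4.5).
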